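\documentclass[a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ceil}[1]{\left\lceil #1\right\rceil}

\title{A Short Proof of the Two Term Steklov Weyl Law\\ for Spherical Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spherical cylinder is the product of a Euclidean ball and an interval. Bullent
proved a two term expansion for the function counting its Steklov eigenvalues, with
remainder $O(\sigma^{n-2-1/4})$ in dimension $n$. This article gives a short proof
which uses no large order asymptotics of special functions. The same proof lowers
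the remainder to $O(\sigma^{n-2-1/3})$.
\end{abstract}

\section{Introduction and Main Result}

Let $D\subset\mathbb{R}^n$ be a bounded Lipschitz domain with outward normal
$\mathbf n$. A number $\sigma$ is a \emph{Steklov eigenvalue} of $D$ if
\[
  \begin{cases}
    \Delta U=0 & \text{in } D,\\
    \partial_{\mathbf n}U=\sigma U & \text{on } \partial D
  \end{cases}
\]
has a non-zero weak solution $U\in H^1(D)$. Repeated according to multiplicity, these
numbers form an unbounded sequence $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$. A
\emph{Weyl law} relates the geometry of $D$ to the growth of the \emph{counting
function}
\[
  N(\sigma):=\#\{j:\sigma_j<\sigma\}.
\]
The subject is surveyed in \cite{CGGS}.

The domain studied here is the \emph{spherical cylinder}
\[
  \Omega:=\{x\in\mathbb{R}^{n-1}:|x|<R\}\times(-L,L),\qquad n\ge3,\quad R,L>0 .
\]
Write $\partial^2\Omega$ for the union of its two edges, $\kappa$ for the average of
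the principal curvatures on the smooth part of $\partial\Omega$, $\B_d$ for the unit
ball of $\mathbb{R}^d$, and $B$ for the Beta function.

\begin{theorem}\label{thm:main}
As $\sigma\to\infty$, the counting function of $\Omega$ satisfies
\[
  N(\sigma)=C_{n,1}|\partial\Omega|\,\sigma^{n-1}
  +\Bigl(C_{n,2}\int_{\partial\Omega}\kappa+C_{n,3}|\partial^2\Omega|\Bigr)\sigma^{n-2}
  +O\bigl(\sigma^{n-2-\frac13}\bigr),
\]
where
\begin{gather*}
  C_{n,1}:=\frac{|\B_{n-1}|}{(2\pi)^{n-1}},\qquad
  C_{n,2}:=\frac{(n-1)(n-2)}{2}\,C_{n,1},\\
  C_{n,3}:=\frac{|\B_{n-2}|}{(2\pi)^{n-2}}\Bigl(2^{\frac n2-1}-\frac12-G'_{n-1,1}\Bigr),\qquad
  G'_{d,1}:=\frac{\int_0^1(1+x)^{-\frac12}(1-x)^{\frac d2-1}\dd x}{B(\frac12,\frac d2)} .
\end{gather*}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
  \item With $\frac14$ in place of $\frac13$ this is the main theorem of Bullent
  \cite{Bullent}, who also suggested that $\frac13$ should be attainable.
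  \item When $n=3$ the expansion reads
  $N(\sigma)=(\frac12R^2+RL)\sigma^2+(\frac12L+2R)\sigma+O(\sigma^{2/3})$.
\end{itemize}
\end{remark}

What is known for other domains depends on the regularity of the boundary. For
Lipschitz boundaries the leading term was established by Rozenblum \cite{Rozenblum}.
For smooth boundaries, under a non-periodicity condition on the geodesic flow, the
second term is the curvature term above \cite{PS}. Among piecewise smooth boundaries,
cuboids were treated by Girouard, Lagac\'e, Polterovich and Savo \cite{GLPS}, who found
the edge term. More general edges are considered by Ivrii \cite{Ivrii}, and the regular
tetrahedron in a recent preprint of Park \cite{Park}. A related two term law, for the
Robin Laplacian on cuboids with an energy dependent parameter, is due to Baur and
Larson \cite{BL}.

The proof in \cite{Bullent} locates the roots of four families of transcendental
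equations. It draws on uniform Airy type expansions of Hankel functions, Debye
expansions, bounds for Bessel zeros and phases, and the inversion of uniform expansions
of modified Bessel functions. The resulting weighted sums are then sliced into planar
lattice point problems.

This article needs none of those tools. The modified Bessel functions are replaced by
one trial function, a power of the radius. The oscillatory estimates are replaced by
one differential inequality, and a single summation formula covers the whole boundary.
Beyond basic spectral theory two classical results are quoted: the first term of
McMahon's formula for the zeros of a Bessel function of \emph{fixed} order, and van der
Corput's bound for sawtooth sums, a version of which is also quoted in \cite{Bullent}.

Several ideas are borrowed. The division into transversely and radially localised waves
follows \cite{Bullent}, as does the appeal to van der Corput's method. For the Laplacian
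on discs and balls that method goes back to \cite{KF}; see also \cite{CdV,Guo}. The
duality between Steklov and Robin eigenvalues comes from \cite{Friedlander,AM}, and the
Robin problem on a product was used in \cite{GLPS} to show that separated Steklov
eigenfunctions are complete. Section~\ref{sec:transverse} applies a standard averaging
step to Pr\"ufer's angle \cite{Pruefer}; Bessel estimates of comparable accuracy are in
\cite{Krasikov,FLPS}. Section~\ref{sec:radial} uses the argument of Temple's inequality
\cite{Temple}; explicit bounds for low Robin eigenvalues of the ball, obtained instead
from Bessel quotients, are in \cite[\S6]{FL}.

\section{Outline of the Proof of Theorem~\ref{thm:main}}

The argument has three stages.
\begin{itemize}
  \item Hold $\sigma$ fixed and express $N(\sigma)$ exactly through a family of radial
  Robin operators (Sections~\ref{sec:exact} and~\ref{sec:collected}).
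  \item Estimate the number of eigenvalues of each operator below a given level
  (Section~\ref{sec:transverse}), and its lowest eigenvalue (Section~\ref{sec:radial}).
  \item Sum over the family (Section~\ref{sec:sum}).
\end{itemize}

The theorem is invariant under dilation, so take $R=1$. Assume throughout that
$\sigma>\max(2,1/L)$, and set
\[
  m:=n-2,\qquad \beta:=\frac{m-1}{2},\qquad s:=\sigma+\beta,\qquad
  \nu_k:=k+\beta\quad(k=0,1,2,\dots).
\]
Let $\omega_k$ be the dimension of the space of spherical harmonics of degree $k$ on
$S^m$, and let $Y$ be one such harmonic. Consider $-\Delta$ on $\B_{m+1}$ with the Robin
condition $\partial_rU=\sigma U$. Its restriction to the functions $U=r^{-\beta}y(r)Y$
is the self-adjoint operator
\[
  H_\nu y:=-y''-\frac{y'}{r}+\frac{\nu^2}{r^2}\,y,\qquad y'(1)=s\,y(1),\qquad \nu=\nu_k,
\]
in $L^2((0,1),r\dd r)$. Denote its lowest eigenvalue by $\lambda_\nu$, and the number of
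its eigenvalues in $(-\infty,x^2)$ by $N_\nu(x)$. Finally, let $x_\pm$ be the positive
solutions of
\[
  x_+\tanh(Lx_+)=\sigma,\qquad x_-\coth(Lx_-)=\sigma .
\]
They are unique, and $x_\pm-\sigma$ is exponentially small as $\sigma\to\infty$.

\begin{proposition}[Proved in Section~\ref{sec:exact}]\label{prop:exact}
$N(\sigma)=T(x_+)+T(x_-)+S$, where
\[
  T(x):=\sum_{k\ge0}\omega_kN_{\nu_k}(x),\qquad
  S:=\sum_{k\ge0}\omega_k\sum_{\substack{t>0\\ -t^2\in\operatorname{spec}H_{\nu_k}}}
  \Ceil{\frac2\pi\Bigl(Lt-\arctan\frac t\sigma\Bigr)-1}.
\]
\end{proposition}

\begin{remark}
In the language of \cite{Bullent}, $T(x_\pm)$ count the transversely localised waves,
which live near the flat ends, and $S$ counts the radially localised waves, which live
near the curved side.
\end{remark}

For $0\le u\le1$ define
\[
  v(u):=\sqrt{1-u^2},\qquad \eta(u):=v(u)-u\arccos u,\qquad
  \av{g}:=m\int_0^1g(u)\,u^{m-1}\dd u .
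\]
The summands of $T$ and $S$ are controlled by the next two statements.

\begin{proposition}[Proved in Section~\ref{sec:transverse}]\label{prop:phase}
Let $x>\nu$ and $p:=\sqrt{x^2-\nu^2}$. Then, with an absolute implied constant,
\[
  N_\nu(x)=\Ceil{\frac1\pi\Bigl(x\,\eta\Bigl(\frac\nu x\Bigr)-\arctan\frac ps\Bigr)
  +\frac14+O\Bigl(\min\Bigl(1,\frac{x^2}{p^3}\Bigr)\Bigr)} .
\]
\end{proposition}

\begin{proposition}[Proved in Section~\ref{sec:radial}]\label{prop:lowest}
The second eigenvalue of $H_\nu$ is at least $\nu^2$, and
$\lambda_\nu=\gamma\,(\nu^2-s^2)$ for a number $\gamma$ with
\[
  1+\frac1s\le\gamma\le1+\frac1{s-1}\quad\text{if }\nu<s,\qquad\qquad
  1\le\gamma\le1+\frac1s\quad\text{if }\nu\ge s .
\]
\end{proposition}

Rounding errors are measured by the sawtooth function
$\rho(y):=y-\lfloor y\rfloor-\frac12$. They cancel by a theorem of van der Corput, in the
form given in \cite[Korollar zu Satz~1.5]{Kraetzel} and \cite[Appendix~A]{LL}.

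\begin{theorem}[Van der Corput \cite{vdC}]\label{thm:vdc}
Let $I$ be a compact interval and let $h\in C^2(I)$ be real, with $h''$ monotone and
nowhere zero. Then, with an absolute implied constant,
\[
  \sum_{k\in I\cap\mathbb Z}\rho(h(k))
  =O\Bigl(\int_I|h''|^{1/3}+\max_I|h''|^{-1/2}+1\Bigr).
\]
\end{theorem}

This leads to one formula which serves for both $T$ and $S$.

\begin{proposition}[Proved in Section~\ref{sec:sum}]\label{prop:sum}
Fix $F\in\{\eta,v\}$, $b,c\in\mathbb R$ and $K\ge1$. Put $u_k:=\nu_k/X$, and let
\[
  f=AF+b\arctan v+c,\qquad \frac XK\le A\le KX,\qquad
  |\varepsilon_k|\le K\min\Bigl(1,\frac1{Xv(u_k)^3}\Bigr).
\]
Then as $X\to\infty$, uniformly in $A$ and the real numbers $\varepsilon_k$,
\[
  \sum_{\nu_k<X}\omega_k\Ceil{f(u_k)+\varepsilon_k}
  =\frac{2X^m}{m!}\Bigl(\av f+\frac12\Bigr)+O\bigl(X^{m-\frac13}\bigr).
\]
\end{proposition}

\subsection{Conventions and Elementary Identities}
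\begin{itemize}
  \item Implied constants may depend on $n$, $L$ and parameters declared fixed, but never
  on $k$ or $\sigma$.
  \item Since $\eta'=-\arccos u$, $\eta(1)=0$ and $\arccos u\ge v$,
  \begin{equation}\label{eq:eta}
    \eta-u\eta'=v,\qquad 0\le\eta\le v(1-u)\le v^3,\qquad \av v=(m+1)\av\eta .
  \end{equation}
  The last identity follows from the first on integrating by parts.
  \item The sequence $\omega_k$ is non-decreasing. If $m=1$ it is $1,2,2,\dots$. If
  $m\ge2$ then
  \begin{equation}\label{eq:omega}
    \omega_k=\frac{2\nu_k}{(m-1)!}\prod_{j=1}^{m-2}(k+j)
    =\frac{2\nu_k^{m-1}}{(m-1)!}+P(\nu_k).
  \end{equation}
  Here $P$ is a polynomial of degree at most $m-3$, zero when $m=2$, because the factors
  $k+j$ lie symmetrically about $\nu_k$.
\end{itemize}

\section{Robin Eigenvalues and an Exact Formula for the Counting Function}\label{sec:exact}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
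Consider the form $Q[U]=\int_\Omega|\nabla U|^2-\sigma\int_{\partial\Omega}U^2$ on
$H^1(\Omega)$. This space is the $Q$-orthogonal direct sum of $H^1_0(\Omega)$, where $Q$
is positive, and the harmonic functions. On the latter, the largest dimension of a
subspace where $Q$ is negative definite is $N(\sigma)$, by the min-max principle. Hence
$N(\sigma)$ is the number of negative eigenvalues of the Robin Laplacian defined by $Q$
in $L^2(\Omega)$.

Products of Robin eigenfunctions of the ball and of the interval are eigenfunctions of
this operator, and they form an orthogonal basis of $L^2(\Omega)$. So $N(\sigma)$ counts
the pairs $(\lambda,\mu)$ with $\lambda+\mu<0$, where $\lambda$ is an eigenvalue of some
$H_{\nu_k}$, taken $\omega_k$ times, and $\mu$ is an eigenvalue of
\[
  -\zeta''=\mu\zeta\quad\text{on }(-L,L),\qquad \pm\zeta'(\pm L)=\sigma\zeta(\pm L).
\]
Each $\mu$ is simple, with an even or odd eigenfunction. As $\sigma L>1$, zero is not an
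eigenvalue. The negative eigenvalues are $-x_\pm^2$, with eigenfunctions $\cosh(x_+z)$
and $\sinh(x_-z)$, and they contribute $T(x_+)+T(x_-)$ pairs.

For $\mu=\tau^2$ with $\tau>0$, the condition at $-L$ selects
$\zeta=\sin(\tau(z+L)-\arctan(\tau/\sigma))$. This is even or odd precisely when
$\frac2\pi(L\tau-\arctan(\tau/\sigma))$ is an integer. The last expression increases
strictly from $0$ with $\tau$, again because $\sigma L>1$. Therefore the number of $\mu$
in $(0,t^2)$ is $\lceil\frac2\pi(Lt-\arctan(t/\sigma))\rceil-1$, and the positive $\mu$
contribute $S$ pairs.
\end{proof}

\section{Collected Properties of the Radial Equation}\label{sec:collected}

For real $\lambda$, let $y_\lambda=r^\nu(1+O(r^2))$ be the Frobenius solution of
$-y''-y'/r+\nu^2y/r^2=\lambda y$. If $\lambda=x^2$ with $x>0$, it is a multiple of the
Bessel function $J_\nu(xr)$. Eigenfunctions on the ball are smooth at the origin, so the
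eigenvalues of $H_\nu$ are simple and are the roots of $y_\lambda'(1)/y_\lambda(1)=s$.
For a finite linear combination $y$ of eigenfunctions, integration by parts gives
\begin{equation}\label{eq:form}
  (H_\nu y,y)=\int_0^1\Bigl(y'^2+\frac{\nu^2}{r^2}\,y^2\Bigr)r\dd r-s\,y(1)^2 .
\end{equation}

Let $j_{\nu,\ell}$ be the $\ell$-th positive zero of $J_\nu$. The poles of
$\lambda\mapsto y_\lambda'(1)/y_\lambda(1)$ are the Dirichlet eigenvalues
$j_{\nu,\ell}^2$. By Green's identity its derivative is
$-\|y_\lambda\|^2/y_\lambda(1)^2<0$. Hence $H_\nu$ has exactly one eigenvalue between
consecutive poles, and at most one below the first pole. There is one below the first
pole, since the lowest Robin eigenvalue does not exceed the lowest Dirichlet eigenvalue.
This gives Sturm's count: $N_\nu(j_{\nu,\ell})=\ell$ and, if $J_\nu(x)\ne0$,
\begin{equation}\label{eq:sturm}
  N_\nu(x)=Z(x)+\mathbf 1_{\{w(x)<s\}},\qquad
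  Z(x):=\#\{\ell:j_{\nu,\ell}<x\},\qquad w(x):=\frac{xJ_\nu'(x)}{J_\nu(x)} .
\end{equation}

The only asymptotic information needed about $J_\nu$ is McMahon's formula
\cite[eq.~10.21.19]{DLMF}: for each fixed $\nu\ge0$,
\begin{equation}\label{eq:mcmahon}
  j_{\nu,\ell}=\Bigl(\ell+\frac\nu2-\frac14\Bigr)\pi+o(1)\qquad\text{as }\ell\to\infty .
\end{equation}
It serves to identify a constant of integration, so no uniformity in $\nu$ is required.

\section{A Phase Function for Transversely Localised Waves}\label{sec:transverse}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Keep $\nu$ and $s$ constant and let $x$ vary in $(\nu,\infty)$. Define
\[
  \phi:=\pi Z-\arctan\frac wp,\qquad \Phi:=x\,\eta\Bigl(\frac\nu x\Bigr),\qquad
  a:=\frac{x^2}{2p^3}.
\]
The angle $\phi$ extends smoothly across the zeros of $J_\nu$, as a branch of
$\arg(pJ_\nu-\mathrm ixJ_\nu')$, and $\phi(j_{\nu,\ell})=(\ell-\frac12)\pi$. The
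difference $\arctan(s/p)-\arctan(w/p)$ lies in $(-\pi,\pi)$ and is positive exactly when
$w<s$. So \eqref{eq:sturm} becomes
\begin{equation}\label{eq:ceil}
  N_\nu(x)=\Ceil{\frac1\pi\Bigl(\phi+\arctan\frac sp\Bigr)}
  =\Ceil{\frac1\pi\Bigl(\phi-\arctan\frac ps\Bigr)+\frac12},
\end{equation}
and this is also correct at the zeros of $J_\nu$.

Bessel's equation reads $xw'=-p^2-w^2$. Together with $p'=x/p$ and \eqref{eq:eta}, this
gives
\[
  \phi'=\frac px\,(1-a\sin2\phi),\qquad \Phi'=\frac px,\qquad
  -a'=\frac{x(3x^2-2p^2)}{2p^5}\ge\frac{2p}{x}\,a^2 .
\]
Now put $E:=\phi-\Phi+\frac\pi4-\frac a2\cos2\phi$. Then
\[
  E'=\phi'\,(1+a\sin2\phi)-\frac px-\frac{a'}2\cos2\phi
    =-\frac px\,a^2\sin^22\phi-\frac{a'}2\cos2\phi ,
\]
so $|E'|\le-a'$. As $x\to\infty$ one has $a\to0$ and $\Phi=x-\frac{\pi\nu}2+o(1)$, so
$E(j_{\nu,\ell})\to0$ by \eqref{eq:mcmahon}. Integrating from $x$ to $j_{\nu,\ell}$ and
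letting $\ell\to\infty$ yields $|E|\le a$. Therefore
\[
  \Bigl|\phi-\Phi+\frac\pi4\Bigr|\le\frac32\,a .
\]
With \eqref{eq:ceil}, this proves the proposition wherever $a\le1$.

If $a(x)>1$, choose $x_0>x$ with $a(x_0)=1$. By \eqref{eq:eta},
$\Phi\le p^3/x^2=1/(2a)$. Hence $\Phi(x_0)\le\frac12$, and $N_\nu(x_0)=O(1)$ by the case
just proved. Both $\Phi$ and $N_\nu$ are non-negative and non-decreasing, so both are
$O(1)$ at $x$. This is all that the proposition asserts there.
\end{proof}

\section{A Trial Function for Radially Localised Waves}\label{sec:radial}

\begin{proof}[Proof of Proposition~\ref{prop:lowest}]
Some non-zero combination $y$ of the first two eigenfunctions vanishes at $r=1$. For it,
\eqref{eq:form} gives $(H_\nu y,y)\ge\nu^2\|y\|^2$. So the second eigenvalue is at least
$\nu^2$.

Next take $y=r^s$. It lies in the domain of $H_\nu$, because $r^\sigma Y$ is $C^2$ on the
closed ball and satisfies the Robin condition. Since $H_\nu y=(\nu^2-s^2)r^{s-2}$,
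\[
  \|y\|^2=\frac1{2s+2},\qquad (H_\nu y,y)=\frac{\nu^2-s^2}{2s},\qquad
  \|H_\nu y\|^2=\frac{(\nu^2-s^2)^2}{2s-2}.
\]
Rayleigh's principle gives $\lambda_\nu\le(1+\frac1s)(\nu^2-s^2)$ for every $\nu$. It
remains to bound $\lambda_\nu$ from below.

If $\nu<s$, then $\lambda_\nu$ is the only negative eigenvalue, so
$\lambda(\lambda-\lambda_\nu)\ge0$ for every eigenvalue $\lambda$. Expanding $y$ in
eigenfunctions gives $\|H_\nu y\|^2\ge\lambda_\nu(H_\nu y,y)$, which is
$\gamma\le s/(s-1)$.

If $\nu\ge s$, let $y$ instead be the first eigenfunction. It vanishes at $0$, so
\[
  s\,y(1)^2=2s\int_0^1yy'\dd r\le\int_0^1\Bigl(y'^2+\frac{s^2}{r^2}\,y^2\Bigr)r\dd r ,
\]
and \eqref{eq:form} gives $\lambda_\nu\ge\nu^2-s^2$.
\end{proof}

\section{Approximation of the Lattice Point Counts}\label{sec:sum}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Direct differentiation gives $v'=-u/v$ and
\begin{equation}\label{eq:second}
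  \eta''=\frac1v,\qquad v''=-\frac1{v^3},\qquad
  (\arctan v)''=-\frac{1+3v^2-2v^4}{v^3(1+v^2)^2}.
\end{equation}
Thus $f=O(X)$, $f'=O(X/v)$ and $f''=O(X/v^3)$ on $[0,1)$.

\emph{Removing the ceiling.} The first claim is that
\begin{equation}\label{eq:round}
  \sum_{\nu_k<X}\omega_k\Ceil{f(u_k)+\varepsilon_k}
  =\sum_{\nu_k<X}\omega_k\bigl(f(u_k)+\tfrac12\bigr)+O\bigl(X^{m-\frac13}\bigr).
\end{equation}
Corresponding terms differ by $O(\omega_k)=O(X^{m-1})$, so only the range
$\nu_k\le X-X^{2/3}$ needs attention. For $u\le1-X^{-1/3}$ one has $v^{-3}\le X^{1/2}$.
In this range, therefore, $|\varepsilon_k|\le\delta:=KX^{-1/2}$, and
$|f''|\ge A-O(X^{1/2})\ge A/2$ for large $X$. The ceiling in \eqref{eq:round} lies
between the two numbers
\[
  \Ceil{f(u_k)\pm\delta}=f(u_k)+\tfrac12\pm\delta+\rho(h_\pm(k)),\qquad
  h_\pm(t):=-f\Bigl(\frac{t+\beta}X\Bigr)\mp\delta .
\]
On the interval $0\le t\le X-X^{2/3}-\beta$,
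\[
  |h_\pm''|\ge\frac1{2KX},\qquad
  \int|h_\pm''|^{1/3}\dd t=O\Bigl(X^{2/3}\int_0^1\frac{\mathrm du}{v}\Bigr)=O(X^{2/3}).
\]
By \eqref{eq:second}, $h_\pm''$ is a rational function of bounded degree in the monotone
variable $v$, so the interval splits into $O(1)$ pieces on which $h_\pm''$ is monotone.
Theorem~\ref{thm:vdc} now shows that every partial sum of $\rho(h_\pm(k))$ in this range
is $O(X^{2/3})$. As $\omega_k$ is monotone, summation by parts gives
$\sum\omega_k\rho(h_\pm(k))=O(X^{m-1/3})$. Also $\delta\sum\omega_k=O(X^{m-1/2})$, and
\eqref{eq:round} follows.

\emph{Passing to the integral.} Let
$g(t):=\frac{2t^{m-1}}{(m-1)!}\bigl(f(t/X)+\frac12\bigr)$, so that $\int_0^Xg$ is the
required main term. The bounds on $f$, $f'$ and $f''$ give
$g''(t)=O(X^{m-2}(1-t/X)^{-3/2})$, whence $\int_0^{X-1}|g''|=O(X^{m-1/2})$. Moreover
$g=O(X^{m-1/2})$ on $[X-2,X]$, because $0\le F\le v$. On a unit interval the trapezoidal
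rule has error at most $\frac18\int|g''|$. Applying it to the intervals
$[\nu_k,\nu_{k+1}]\subset[0,X-1]$ gives
\[
  \tfrac12\,g(\nu_0)+\sum_{k\ge1,\ \nu_k<X}g(\nu_k)=\int_\beta^Xg+O\bigl(X^{m-\frac12}\bigr).
\]
If $m=1$, then $\beta=0$ and the left side is exactly the sum on the right of
\eqref{eq:round}. If $m\ge2$, use \eqref{eq:omega} and the bound $g=O(X)$ on $[0,\beta]$.
They show that the left side differs from that sum by $O(X^{m-1})$, and that
$\int_0^\beta g=O(X^{m-1})$.
\end{proof}

The four propositions can now be combined.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G:=\frac2\pi\av{\arctan v}$. Appendix~\ref{sec:edge} checks that $G=G'_{n-1,1}$.
Below, $\simeq$ denotes equality up to $O(\sigma^{m-1/3})$.

First consider $T(x)$ with $x=x_\pm$. For $\nu<x$ one has
$\arctan(p/s)=\arctan v(\nu/x)+O(1/x)$. So Proposition~\ref{prop:phase} allows
Proposition~\ref{prop:sum} to be applied with $X=x$ and
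$f=\frac1\pi(x\eta-\arctan v)+\frac14$, giving
\begin{equation}\label{eq:ends}
  \sum_{\nu_k<x}\omega_kN_{\nu_k}(x)\simeq
  \frac{2\sigma^m}{m!}\Bigl(\frac{\av\eta}{\pi}\,\sigma-\frac G2+\frac34\Bigr).
\end{equation}
For $\nu\ge x$, Proposition~\ref{prop:lowest} shows that $N_\nu(x)=1$ if
$\nu^2<s^2+\frac s{s+1}x^2$, and that $N_\nu(x)=0$ if $\nu^2\ge s^2+x^2$. In between,
$N_\nu(x)\le1$. Both thresholds are at $\nu=\sqrt2\,\sigma+O(1)$. Since
$\sum_{\nu_k<X}\omega_k=2X^m/m!+O(X^{m-1})$,
\begin{equation}\label{eq:edges}
  \sum_{\nu_k\ge x}\omega_kN_{\nu_k}(x)\simeq\frac{2\sigma^m}{m!}\bigl(2^{m/2}-1\bigr).
\end{equation}

Next consider $S$. By Proposition~\ref{prop:lowest}, $H_\nu$ has no negative eigenvalue
if $\nu\ge s$. If $\nu<s$ it has exactly one, $-t^2$, and with $v=v(\nu/s)$,
\[
  t=s\sqrt\gamma\,v=\bigl(s+\tfrac12\bigr)v+O(1/s),\qquad
  \arctan\frac t\sigma=\arctan v+O(1/s).
\]
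Apply Proposition~\ref{prop:sum} with $X=s$ and
$f=\frac2\pi\bigl(L(s+\frac12)v-\arctan v\bigr)-1$ to get
\begin{equation}\label{eq:side}
  S\simeq\frac{2s^m}{m!}\Bigl(\frac{2L\av v}{\pi}\Bigl(s+\frac12\Bigr)-G-\frac12\Bigr).
\end{equation}
Here $s^m(s+\frac12)\simeq\sigma^{m+1}+\frac{m^2}2\sigma^m$, because
$(m+1)\beta+\frac12=\frac{m^2}2$.

By Proposition~\ref{prop:exact}, $N(\sigma)$ is \eqref{eq:side} plus two copies each of
\eqref{eq:ends} and \eqref{eq:edges}. Using $\av\eta=\av v/(m+1)$,
\begin{equation}\label{eq:total}
  N(\sigma)\simeq\frac{2\av v}{\pi\,m!}
  \Bigl[\Bigl(\frac2{m+1}+2L\Bigr)\sigma^{m+1}+Lm^2\sigma^m\Bigr]
  +\frac4{m!}\Bigl(2^{m/2}-\frac12-G\Bigr)\sigma^m .
\end{equation}
The geometric quantities of $\Omega$ are
\[
  |\partial\Omega|=\Bigl(\frac2{m+1}+2L\Bigr)|S^m|,\qquad
  \int_{\partial\Omega}\kappa=\frac{2Lm}{m+1}\,|S^m|,\qquad
  |\partial^2\Omega|=2|S^m| .
\]
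The standard relations $|\B_m||S^m|=2(2\pi)^m/m!$ and $|\B_{m+1}|=2\av v|\B_m|$ give
\[
  \frac{2\av v}{\pi\,m!}=C_{n,1}|S^m|,\qquad
  \frac4{m!}=\frac{|\B_m|}{(2\pi)^m}\,|\partial^2\Omega| .
\]
Substituting these into \eqref{eq:total} produces the stated expansion.
\end{proof}

\appendix
\section{Identification of the Edge Constant}\label{sec:edge}

Integrating by parts and taking $\xi=v(u)$ as the variable,
\[
  \frac\pi2\,G=\int_0^1\arctan v\dd(u^m)=\int_0^1\frac{(1-\xi^2)^{m/2}}{1+\xi^2}\dd\xi .
\]
Now integrate $(1-\xi^2-y^2)^{(m-1)/2}/(1+\xi^2)$ over the quarter disc $\xi,y>0$,
$\xi^2+y^2<1$ in two ways. Integrating in $y$ first gives
$\frac12B(\frac12,\frac{m+1}2)\cdot\frac\pi2G$. In polar co-ordinates, the identity
$\int_0^{\pi/2}(1+r^2\cos^2\theta)^{-1}\dd\theta=\frac\pi2(1+r^2)^{-1/2}$ and the
substitution $x=r^2$ give
\[
  \frac\pi4\int_0^1(1+x)^{-\frac12}(1-x)^{\frac{m-1}2}\dd x .
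\]
Equating the two values shows that $G=G'_{m+1,1}=G'_{n-1,1}$.

\end{document}
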